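\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\setlist[enumerate]{label=(\alph*),topsep=2pt,itemsep=0pt}

\title{Dynamic pricing in gross substitutes markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic pricing scheme posts anonymous prices and may revise them whenever a buyer leaves. Cohen-Addad, Eden, Feldman and Fiat asked whether such a scheme can guarantee maximum social welfare in every market with gross substitutes valuations, regardless of the order of arrivals and of the way ties are broken. Their model has two versions: the seller prices either the single items or the bundles of a partition of the items.

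We answer the question in the affirmative for bundle prices: every gross substitutes market admits an optimal dynamic bundle pricing scheme, computable in polynomial time. For item prices, we show that the optimum of every gross substitutes market with $m$ goods can be matched using $2\lfloor\log_2 m\rfloor+2$ spare copies of each good. With at least $k$ copies of each good and no spare ones, this gives a $1-O(\log m/k)$ fraction of the optimum. Finally, we obtain optimal item prices for any number of buyers with assignment valuations if each item interests at most two of them. Whether item prices alone are exactly optimal in all gross substitutes markets remains open.
\end{abstract}

\section{Introduction}

In a combinatorial market, a seller offers indivisible items to buyers who have values for sets of items. The social welfare of an allocation is the sum of the values that the buyers receive. The simplest way to run such a market is to post prices and let each buyer take what she likes best. If the valuations are gross substitutes, then there are Walrasian prices, at which an optimal allocation gives everybody one of her favorite sets.

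A buyer may, however, have several favorite sets, and she has no reason to pick the one that is good for the others. Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{Hsu} showed that this can destroy most of the welfare. As a remedy, \cite{CEFF} proposed dynamic pricing. The valuations are known, the buyers come one by one in an adversarial order, and the seller may reset the prices after each purchase, but she does not know who comes next. Two kinds of dynamic schemes are defined in \cite{CEFF}. An \emph{item pricing} scheme puts a price on each remaining item, while a \emph{bundle pricing} scheme partitions the remaining items and puts a price on each part. In both cases the buyer may purchase any combination of what is on offer. The main question left open in \cite{CEFF} is whether every gross substitutes market admits a dynamic scheme that achieves the optimal welfare.

\paragraph{Related work.}

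Kelso and Crawford~\cite{KC} introduced gross substitutes valuations and proved that Walrasian prices exist for them; see also Gul and Stacchetti~\cite{GS}. Cohen-Addad et al.~\cite{CEFF} found optimal item prices for unit-demand markets and for gross substitutes markets with a unique optimal allocation. They also found optimal bundle prices for superadditive valuations, and for multi-demand valuations with item-dependent values. Bundles had been used earlier to relax Walrasian equilibria by Feldman et al.~\cite{CWE}.

Later work concentrated on item prices. Berger et al.~\cite{BEF} settled the case of three multi-demand buyers, and proved that optimal item prices may fail to exist as soon as a single valuation violates the gross substitutes condition. B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} obtained optimal prices for bi-demand markets in which all demands are met, by perturbing an optimal dual solution along an ordering of the items. Pashkovich and Xie~\cite{PX} extended these results to four buyers and to tri-demand markets. Identical items were treated by Ezra et al.~\cite{Ezra}. For two buyers with matroid rank valuations, the existence of optimal item prices is a conjecture of D\"utting and V\'egh. B\'erczi, Kakimura and Kobayashi~\cite{BKK} verified it in special cases, including that of two strongly base orderable matroids.

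Approximate guarantees are known in the more general Bayesian setting with fractionally subadditive valuations. Static item prices achieve half of the optimum~\cite{FGL}. With $k$ copies of each good, Chawla et al.~\cite{CDHW} obtain a ratio tending to $1-1/e$ by pricing the copies differently, and $1-O(\sqrt{\log k/k})$ by dynamic prices that may depend on the arriving buyer; see Huang~\cite{Huang} for recent developments. For a subclass of gross substitutes, Hsu et al.~\cite{Hsu} bound the over-demand at Walrasian prices under a genericity assumption.

\paragraph{Our contribution.}

Our main result, Theorem~\ref{thm:bundle}, states that \emph{every gross substitutes market admits an optimal dynamic bundle pricing scheme}. There is no condition on the number of buyers, on their demands, or on the set of optimal allocations, and the prices are computed in polynomial time. This settles the question of \cite{CEFF} in its bundle version. The existence of Walrasian prices is not enough for such a result, see Remark~\ref{rem:walras}.

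We do not settle the item version, but we prove two results towards it. The first one applies to all gross substitutes markets. Theorem~\ref{thm:spare} shows that for $m$ goods, $2\lfloor\log_2m\rfloor+2$ spare copies of each good are enough to match the optimum of the original market. The bound does not depend on the supplies or on the number of buyers. The scheme is deterministic, charges the same price for all copies of a good, and needs no genericity assumption. Without spare copies it achieves a $1-O(\log m/k)$ fraction of the optimum, where $k$ is the smallest supply.

The second result is exact. Theorem~\ref{thm:graphical} provides optimal item prices when each item interests at most two buyers and the valuations are strongly orderable, a class that contains all assignment valuations. This extends the theorem of \cite{BKK} on strongly base orderable matroids from two buyers to any number of them.

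As in \cite{BBS}, all three schemes start from equilibrium prices and perturb them slightly. What remains is then a combinatorial problem about the families of favorite sets.
\medskip

Section~\ref{sec:prelim} collects definitions and the known results that we use, and Section~\ref{sec:eq} describes the underlying equilibrium prices. Item prices are the subject of Section~\ref{sec:item}. The main theorem is proved in Section~\ref{sec:bundle}, which does not depend on Section~\ref{sec:item}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}

We write $X-Y$ and $X\triangle Y$ for the difference and the symmetric difference of two sets, and $X+s$ and $X-s$ for adding and removing one element. The characteristic vector of $X$ is $\chi_X$, and $\chi_s\coloneqq\chi_{\{s\}}$. For a vector $x$, let $x(Z)\coloneqq\sum_{s\in Z}x(s)$. A \emph{prefix} of an ordering is a set formed by its first few elements. Paths in digraphs are directed, have distinct vertices, and may consist of a single vertex. A \emph{ranking} of a digraph on $k$ vertices is a function from the vertices to $\{1,\dots,k\}$ that does not increase along any arc, and takes the same value on two vertices exactly if they lie in the same strong component. A ranking is obtained by sorting the strong components topologically.

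\paragraph{Market model.}

A market has a set $S$ of $m$ \emph{items} and a set $T$ of $n$ \emph{buyers}. Buyer $t$ has a monotone \emph{valuation} $v_t\colon 2^S\to\mathbb{R}_+$ with $v_t(\emptyset)=0$. An \emph{allocation} gives pairwise disjoint sets $A_t$ to the buyers, and it is \emph{optimal} if it maximizes the \emph{welfare} $\sum_t v_t(A_t)$. A set is \emph{feasible for $t$} if some optimal allocation gives it to $t$.

Before each arrival, the seller assigns non-negative prices to the remaining items or, in a bundle pricing scheme, to the parts of a partition of the remaining items. An arbitrary remaining buyer then buys an arbitrary collection of items or parts that maximizes her \emph{utility}, that is, her value minus her payment. The scheme is \emph{optimal} if it always ends in an optimal allocation. The seller can \emph{withhold} an item or a part by pricing it above every $v_t(S)$. The classes of markets that we consider are closed under deleting buyers and items. By induction, an optimal scheme therefore exists as soon as every market in the class has prices at which each best choice of each buyer is feasible for her.

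We also consider markets with a \emph{supply} $q\in\mathbb{Z}_+^S$. Here the elements of $S$ are called \emph{goods}, there are $q(s)$ copies of good $s$, and a buyer takes at most one copy of each good. An allocation consists of sets $A_t\subseteq S$ with $\sum_t\chi_{A_t}\leq q$, and $\OPT(q)$ denotes the maximum welfare. Unless stated otherwise, $q\equiv1$. In statements on running time, the valuations are integer-valued and are given by value oracles.

\paragraph{Gross substitutes.}

By a theorem of Fujishige and Yang~\cite{FY}, a valuation $v$ is \emph{gross substitutes} if and only if it is \emph{M$^\natural$-concave}: for all $X,Y\subseteq S$ and $x\in X-Y$, there is a set $U$ of the form $\{x\}$ or $\{x,y\}$ with $y\in Y-X$ such that
\begin{equation}\label{eq:exc}
v(X\triangle U)+v(Y\triangle U)\geq v(X)+v(Y).
\end{equation}
Subtracting an additive function does not affect \eqref{eq:exc}. We need the existence of Walrasian prices in the following form, which does not require monotonicity; see \cite[Chapters 8 and 11]{Murota}.

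\begin{thm}\label{thm:walras}
Let $v_t$ $(t\in T)$ be M$^\natural$-concave set functions and let $q\in\mathbb{Z}_+^S$. There exist $\pi\in\mathbb{R}_+^S$ and an allocation $(A_t)$ such that $A_t$ maximizes $v_t(X)-\pi(X)$ for every $t$, and all $q(s)$ copies of $s$ are allocated whenever $\pi(s)>0$. They can be found in polynomial time.
\end{thm}

If $X$ and $Y$ both maximize an M$^\natural$-concave function, then so do the sets $X\triangle U$ and $Y\triangle U$ in \eqref{eq:exc}. A non-empty family with this exchange property is called \emph{M$^\natural$-convex}. Let $\circ$ be a new element, put $V\coloneqq S+\circ$, and encode $X\subseteq S$ by the vector $\widehat X\coloneqq\chi_X-|X|\chi_\circ\in\mathbb{Z}^V$. The vectors encoding an M$^\natural$-convex family form an \emph{M-convex set}, that is, the set of integer points of an integral base polytope. The following properties are classical; see \cite[Chapter 4]{Murota} and \cite{Schrijver}.

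\begin{thm}\label{thm:mconvex}
Let $B,B'\subseteq\mathbb{Z}^V$ be M-convex sets, and let $f(Z)\coloneqq\max\{x(Z)\mid x\in B\}$.
\begin{enumerate}
\item The function $f$ is submodular, and $B$ consists of the integer vectors $x$ with $x(V)=f(V)$ and $x(Z)\leq f(Z)$ for all $Z\subseteq V$. \label{it:desc}
\item For each ordering of $V$, exactly one $x\in B$ satisfies $x(Z)=f(Z)$ for all prefixes $Z$. It is the unique minimizer over $B$ of any linear function whose coefficients strictly increase along the ordering. \label{it:greedy}
\item The sets $B+B'$ and $-B$ and the integer translates of $B$ are M-convex. \label{it:sum}
\item The intersection of the convex hulls of $B$ and $B'$ has integer vertices. \label{it:int}
\end{enumerate}
\end{thm}

A set $Z$ is \emph{tight} for $x\in B$ if $x(Z)=f(Z)$. By part \ref{it:desc}, tight sets are closed under union and intersection, and for distinct $a,b\in V$,
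\begin{equation}\label{eq:tight}
x+\chi_a-\chi_b\notin B\iff\text{some tight set contains $a$ and avoids $b$.}
\end{equation}
A set is tight for a sum $\sum_t x_t\in\sum_tB_t$ exactly if it is tight for each $x_t\in B_t$. For the sets arising from gross substitutes valuations, $f$ can be evaluated by the greedy algorithm. Finding tight sets, and writing a vector of $\sum_tB_t$ as a sum, take polynomial time by submodular function minimization and polymatroid intersection~\cite{Schrijver}.

\section{Equilibrium prices and their perturbations}
\label{sec:eq}

We will perturb prices in both directions, so we first make them strictly positive.

\begin{lem}\label{lem:prices}
For every gross substitutes market with supply $q$, there exist a strictly positive vector $p\in\mathbb{R}^S$ and an allocation $(A_t)$ with the following properties, where $\cD_t$ denotes the family of maximizers of $v_t(X)-p(X)$.
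\begin{enumerate}
\item $A_t\in\cD_t$ for every $t\in T$.
\item Let $F_t\in\cD_t$ and $O_t\subseteq S$ for $t\in T$. If $\sum_t\chi_{F_t}(s)\geq\sum_t\chi_{O_t}(s)$ for every good $s$ that is sold out in $(A_t)$, then $\sum_tv_t(F_t)\geq\sum_tv_t(O_t)$. \label{it:welfare}
\end{enumerate}
They can be found in polynomial time.
\end{lem}
\begin{proof}
Choose $\gamma>0$ such that any two distinct numbers of the form $\sum_tv_t(X_t)$ differ by at least $\gamma$; for integer valuations, take $\gamma=1$. Let $\varepsilon\coloneqq\gamma/(nm+1)$. Apply Theorem~\ref{thm:walras} to the functions $v_t(X)-\varepsilon|X|$, and set $p(s)\coloneqq\pi(s)+\varepsilon$. Then (a) holds. Since $\pi$ vanishes on the goods that are not sold out, in (b) we get
\[
\sum_t\bigl(v_t(F_t)-v_t(O_t)\bigr)\geq\sum_t\bigl(p(F_t)-p(O_t)\bigr)\geq-\varepsilon nm>-\gamma,
\]
so the left-hand side is non-negative.
\end{proof}

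In our schemes, each item or bundle $X$ that is not withheld costs $p(X)+\eta\cdot c(X)$. We call $c(X)$ its \emph{fee}; a fee may be negative. Each buyer $t$ will be able to assemble some member of $\cD_t$ from what is on offer. For a sufficiently small $\eta>0$, the prices are then non-negative, and \emph{$t$ buys a member of $\cD_t$ that has the smallest total fee among those she can assemble}. For integer valuations and integer fees, $\eta$ can be chosen with polynomially many bits. From now on we only specify the fees.

When $q\equiv1$, we withhold the items outside $S_0\coloneqq\bigcup_tA_t$ and delete from $\cD_t$ the sets that are not contained in $S_0$. The families remain M$^\natural$-convex. A \emph{plan} is a partition of $S_0$ into possibly empty sets $A'_t\in\cD_t$ $(t\in T)$. By Lemma~\ref{lem:prices}, plans exist and every plan is an optimal allocation. Thus a set is feasible for $t$ whenever some plan gives it to $t$.

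\section{Item prices}
\label{sec:item}

\subsection{Markets with spare copies}
\label{sec:spare}

The seller keeps a tentative set for each remaining buyer. When a buyer deviates from her set, the sets of the others are adjusted to compensate as far as possible. The key observation is that if a swap of two goods cannot be compensated, then the seller can separate the two goods for the rest of the process. Among goods that are not yet separated, she makes those cheaper that are behind their target. This rule is reminiscent of the carpool algorithm of Fagin and Williams~\cite{FW}.

\begin{thm}\label{thm:spare}
Let $\ell\coloneqq\lfloor\log_2m\rfloor+1$ and $q\in\mathbb{Z}_+^S$. Every gross substitutes market with $q(s)+2\ell$ copies of each good $s$ admits a dynamic item pricing scheme whose welfare is always at least $\OPT(q)$. The scheme posts one price per good, and the prices can be computed in polynomial time.
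\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:prices} to the supply $q+\ell$. Let $y^*\coloneqq\sum_t\chi_{A_t}$ and $B_t\coloneqq\{\widehat X\mid X\in\cD_t\}$. We describe the scheme as if the supply were unlimited, and check at the end that it is never exceeded.

We maintain a vector $x_t\in B_t$ for each remaining buyer $t$, together with a chain $\cC$ of subsets of $V$ that contains $\emptyset$ and $V$. The differences of consecutive members of $\cC$ are called \emph{blocks}. The \emph{excess} of a good $s$ is
\[
\delta(s)\coloneqq(\text{number of copies of $s$ sold so far})+\sum_{t\text{ remaining}}x_t(s)-y^*(s).
\]
We preserve the following invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every member of $\cC$ is tight for every $x_t$.
\item Every good in the block of $\circ$ has excess $0$.
\item Every other block $K$ satisfies $\sum_{s\in K}2^{\delta(s)}\leq2m$ and $\sum_{s\in K}2^{-\delta(s)}\leq2m$.
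\end{enumerate}
They hold at the start with $x_t=\widehat A_t$ and $\cC=\{\emptyset,V\}$.

Before an arrival, order $V$ so that the members of $\cC$ are prefixes and, within each block, the goods appear in non-decreasing order of excess. Let $\sigma(a)$ be the position of $a$, and give good $s$ the fee $\sigma(s)-\sigma(\circ)$. The total fee of a set $X$ is then $\sigma\cdot\widehat X$. Suppose that buyer $t$ arrives. By Theorem~\ref{thm:mconvex}\ref{it:greedy}, she has a unique best choice, and every prefix is tight for its vector $x$.

The vector $x-x_t$ has entries in $\{0,\pm1\}$ on $S$. Its sum is non-negative on every prefix and, by (I1), zero on every block. We can therefore write
\[
x-x_t=\sum_{(a,b)\in\Pi}(\chi_a-\chi_b),
\]
where each pair in $\Pi$ lies within a block, each good occurs in at most one pair, every pair in the block of $\circ$ contains $\circ$, and $a$ precedes $b$ in every other pair $(a,b)$. In particular, $\delta(a)\leq\delta(b)$ for the pairs of the last kind.

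Let $y$ and $B$ be the sums of $x_u$ and of $B_u$, respectively, over the buyers $u$ who remain after $t$; if there are none, then $y=0$ and $B=\{0\}$. As long as some $(a,b)\in\Pi$ satisfies $y-\chi_a+\chi_b\in B$, replace $y$ by this vector and delete the pair from $\Pi$. The members of $\cC$ stay tight for $y$. When no such pair is left, extend $\cC$ to a maximal chain $\cC'$ of sets tight for $y$, and write $y$ as a sum of new vectors $x_u\in B_u$. Then (I1) holds for $\cC'$, and the new excess $\delta'$ is the restriction of $\delta+\sum_{(a,b)\in\Pi}(\chi_a-\chi_b)$ to $S$.

\begin{claim}\label{cl:sep}
The two elements of each pair left in $\Pi$ lie in different blocks of $\cC'$.
\end{claim}
\begin{proof}
By \eqref{eq:tight}, some tight set $Z$ contains $b$ and avoids $a$. If $a,b\in C_2-C_1$ for consecutive members $C_1\subset C_2$ of $\cC'$, then the tight set $(Z\cap C_2)\cup C_1$ lies strictly between them. This contradicts the maximality of $\cC'$.
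\end{proof}

Consider first the old block of $\circ$. Its goods have $|\delta'(s)|\leq1$, and those with $\delta'(s)\neq0$ are separated from $\circ$ by Claim~\ref{cl:sep}. This proves (I2), as well as (I3) for the new blocks inside it.

Now let $K'$ be a new block inside another old block $K$. The excess of a good $a\in K'$ increases only if some pair $(a,b)$ is left in $\Pi$. In this case $2^{\delta'(a)}=2\cdot2^{\delta(a)}\leq2^{\delta(a)}+2^{\delta(b)}$, and $b\in K-K'$ by Claim~\ref{cl:sep}. Different goods have different partners, hence
\[
\sum_{s\in K'}2^{\delta'(s)}\leq\sum_{s\in K}2^{\delta(s)}\leq2m.
\]
Similarly, if the excess of $b\in K'$ decreases, then its partner $a$ lies in $K-K'$, and we have $2^{-\delta'(b)}\leq2^{-\delta(b)}+2^{-\delta(a)}$. This gives the second inequality of (I3).

By (I2) and (I3), we have $|\delta(s)|\leq\ell$ at all times. The number of copies of $s$ sold therefore never exceeds $y^*(s)+\ell\leq q(s)+2\ell$, so the unique best choice of each buyer is indeed available. At the end, each buyer $t$ holds a member of $\cD_t$, and at least $q(s)$ copies have been sold of every good with $y^*(s)=q(s)+\ell$. The theorem follows from Lemma~\ref{lem:prices}\ref{it:welfare}, applied with an optimal allocation $(O_t)$ for the supply $q$. Each round takes polynomial time by the remarks at the end of Section~\ref{sec:prelim}.
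\end{proof}

\begin{cor}\label{cor:ratio}
If a gross substitutes market has at least $k$ copies of each good, then dynamic item prices guarantee a $1-(2\lfloor\log_2m\rfloor+2)/k$ fraction of the optimal welfare.
\end{cor}
\begin{proof}
Let $q'$ be the supply. We may assume that $\alpha\coloneqq1-2\ell/k$ is positive. Put $q\coloneqq q'-2\ell\geq\alpha q'$, take the prices $\pi$ given by Theorem~\ref{thm:walras} for $q$, and let $u_t\geq0$ be the maximum utility of $t$ at $\pi$. Then
\[
\OPT(q)=\sum_tu_t+\pi\cdot q\geq\alpha\Bigl(\sum_tu_t+\pi\cdot q'\Bigr)\geq\alpha\cdot\OPT(q'),
\]
and Theorem~\ref{thm:spare} applies.
\end{proof}

\subsection{Graphical markets}
\label{sec:graphical}

We return to unit supplies. An item $s$ \emph{interests} buyer $t$ if $v_t(X+s)>v_t(X)$ for some $X$. A market is \emph{graphical} if each item interests at most two buyers; in particular, all markets with two buyers are graphical. We call a valuation $v$ \emph{strongly orderable} if for all $X,Y\subseteq S$, the set $X\triangle Y$ can be partitioned into singletons and pairs $\{x,y\}$ with $x\in X$, $y\in Y$ in such a way that \eqref{eq:exc} holds for every union $U$ of parts. Such a valuation is gross substitutes, and the notion is the analogue of strong base orderability for matroids.

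An \emph{assignment valuation} is given by an edge-weighted bipartite graph between the items and a set of slots, $v(X)$ being the maximum weight of a matching that uses only items of $X$. These valuations are strongly orderable. Indeed, add a private slot of weight $0$ for each item, and take optimal matchings that cover exactly the items of $X$ and of $Y$. The paths in their symmetric difference partition $X\triangle Y$ as required, and any set of these paths can be exchanged between the two matchings.

For two buyers, the proof of \cite{BKK} takes two optimal allocations that differ as much as possible. We apply this idea to the buyers one after the other.

\begin{thm}\label{thm:graphical}
Every graphical market with strongly orderable valuations admits an optimal dynamic item pricing scheme.
\end{thm}
\begin{proof}
Let $T=\{1,\dots,n\}$. As $p$ is positive, each item occurs in members of at most two of the families $\cD_t$. Let $\cA_0$ be the set of all plans. For $k=1,\dots,n$, choose plans $A^k,C^k\in\cA_{k-1}$ that maximize $|A^k_k\triangle C^k_k|$, and let $\cA_k$ consist of the plans in $\cA_{k-1}$ that give $C^k_k$ to buyer $k$. The set $F_k\coloneqq A^k_k$ is feasible for $k$.

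Let $P_k$ be the convex hull of $\{\widehat X\mid X\in\cD_k\}$. It suffices to show that $\sum_k\widehat F_k$ is a vertex of $\sum_kP_k$. Indeed, some $\sigma\in\mathbb{R}^V$ is then minimized over each $P_k$ only at $\widehat F_k$, and the fees $\sigma(s)-\sigma(\circ)$ make buyer $k$ choose $F_k$.

Suppose that the sum is not a vertex, so that it is the midpoint of two distinct points of $\sum_kP_k$. Decompose these two points and average the decompositions. As $\widehat F_k$ is a vertex of $P_k$, we obtain vectors $e_k$, not all zero, with $\widehat F_k+e_k\in P_k$ and $\sum_ke_k=0$. Fix the smallest $k$ with $e_k\neq0$; clearly $k<n$. Let $R\coloneqq\bigcup_{j>k}C^k_j$ and $P\coloneqq\sum_{j>k}P_j$.

\begin{claim}\label{cl:far}
There exist $F\in\cD_k$ and $Y_j\in\cD_j$ $(j>k)$ such that $\chi_F+\sum_{j>k}\chi_{Y_j}=\chi_{F_k}+\chi_R$ and $|F\triangle C^k_k|>|F_k\triangle C^k_k|$.
\end{claim}
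\begin{proof}
For $j>k$, the plan $A^j$ lies in $\cA_k$, so it distributes exactly the items of $R$ among the buyers after $k$. Hence $\widehat R+e_j\in P$. Averaging over $j$ gives $\widehat R-e_k/(n-k)\in P$. Therefore the polytope $(P_k-\widehat F_k)\cap(\widehat R-P)$ contains a non-zero point, and by Theorem~\ref{thm:mconvex}\ref{it:sum} and \ref{it:int}, it contains a non-zero integer point. This yields sets $F\neq F_k$ and $Y_j$ that satisfy the equation.

If $s\in F-F_k$, then $s\in R$, and so $s\notin C^k_k$. If $s\in F_k-F$, then $s$ lies in $\chi_R(s)+1$ of the sets $Y_j$. As the market is graphical, this means that $s\notin R$ and that $s$ interests no buyer before $k$. Hence $s\in C^k_k$. Thus $F_k$ and $C^k_k$ agree on $F\triangle F_k$, and the inequality follows.
\end{proof}

Set $(X_j,Y_j)\coloneqq(C^k_j,C^k_j)$ for $j<k$, $(X_k,Y_k)\coloneqq(F,C^k_k)$, and $X_j\coloneqq A^k_j$ for $j>k$. These $2n$ sets cover each item of $S_0$ exactly twice. We rearrange them into two plans by the argument of Davies and McDiarmid~\cite{DM}. Consider the graph whose vertices are the pairs $(j,s)$ with $s\in X_j\triangle Y_j$. Join the two vertices that belong to the same item, and join $(j,x)$ to $(j,y)$ if $\{x,y\}$ is a part of the partition of $X_j\triangle Y_j$ provided by $v_j$. This graph is the union of two matchings, so it has a proper coloring with two colors.

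For each color, give buyer $j$ the set $X_j\cap Y_j$ together with the items $s$ for which $(j,s)$ has that color. Her two sets are $X_j\triangle U$ and $Y_j\triangle U$ for a union $U$ of parts, so they belong to $\cD_j$ by \eqref{eq:exc}. We obtain two plans in $\cA_{k-1}$ in which the sets of buyer $k$ have symmetric difference $F\triangle C^k_k$. By Claim~\ref{cl:far}, this contradicts the choice of $A^k$ and $C^k$.
\end{proof}

\section{Bundle prices}
\label{sec:bundle}

We now turn to the main result. The bundles on offer will be the sets of a suitable plan. Call a buyer $t$ \emph{loose} if $\emptyset\in\cD_t$, and \emph{firm} otherwise. If all buyers are firm, then the problem is easy: charging nearly the same positive fee for each bundle makes everybody buy exactly one, and the remaining ties can be broken along strong components as in the unit-demand scheme of \cite{CEFF}.

The difficulty comes from loose buyers. Such a buyer may be indispensable, and yet she only buys for sure if she gets a discount. Discounts attract firm buyers, whose bundles then need discounts as well, and they reward buying many bundles at once. We show that the plan can be chosen so that no harmful combination is ever a best choice.

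\subsection{Structure of minimal plans}

A set is \emph{acceptable for $t$} if it is contained in a member of $\cD_t$.

\begin{lem}\label{lem:accept}
Let $Y$ be acceptable for $t$.
\begin{enumerate}
\item If $t$ is loose, then $Y\in\cD_t$. \label{it:down}
\item For every $A\in\cD_t$, there exists $A'\in\cD_t$ with $Y\subseteq A'\subseteq A\cup Y$. \label{it:take}
\end{enumerate}
\end{lem}
\begin{proof}
If $\emptyset\in\cD_t$, then the exchange property applied to $X\in\cD_t$ and $\emptyset$ gives $X-x\in\cD_t$ for each $x\in X$. This proves (a). For (b), let $Y\subseteq X\in\cD_t$, and choose $A'\in\cD_t$ inside $A\cup Y$ with $|A'\cap Y|$ maximum. If there is an element $x\in Y-A'$, then $\cD_t$ contains $A'+x$, or $A'+x-y$ for some $y\notin X$. Both contradict the choice of $A'$.
\end{proof}

Given a plan $(A_t)$, buyer $t$ is a \emph{holder} if $A_t\neq\emptyset$. Every firm buyer is a holder. Fix a plan that is \emph{minimal} in the following sense: it has as few holders as possible and, subject to this, it gives as few items as possible to loose buyers.

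\begin{lem}\label{lem:L}
There is a set $L\subseteq S$ such that $A_t\subseteq L$ for every loose buyer $t$, and $|X\cap L|\leq|A_t\cap L|$ for every firm buyer $t$ and every $X\in\cD_t$.
\end{lem}
\begin{proof}
Let $y$ be the sum of the vectors $\widehat A_t$, and let $B$ be the sum of the sets $\{\widehat X\mid X\in\cD_t\}$, both taken over the firm buyers. Let $s$ be an item of a loose buyer. If $y+\chi_s-\chi_\circ\in B$, then the firm buyers can take over $s$ in addition to their present items. By Lemma~\ref{lem:accept}\ref{it:down}, this results in a plan, contradicting minimality. Hence, by \eqref{eq:tight}, some set that is tight for $y$ contains $s$ and avoids $\circ$. The union $L$ of these sets is tight for $y$, and so it is tight for the vector $\widehat A_t$ of each firm buyer.
\end{proof}

Let $\mu(t)\coloneqq|A_t\cap L|$. Define a digraph $G$ on $T$ that has an arc from $t$ to $u$ if $u\neq t$ is a holder and $A_u$ is acceptable for $t$. By Lemma~\ref{lem:L}, $\mu$ is positive on loose holders, and it does not increase along arcs that leave firm buyers. Items can be passed backwards along the paths of $G$.

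\begin{lem}\label{lem:shift}
Let $t_0,\dots,t_k$ be a path in $G$.
\begin{enumerate}
\item There is a set $X\subseteq A_{t_0}$ such that $(A_{t_0}\cup\dots\cup A_{t_k})-X$ can be partitioned into members of $\cD_{t_0},\dots,\cD_{t_{k-1}}$. \label{it:release}
\item Suppose that $t_0$ is loose, and that $Y$ is acceptable for $t_k$ and disjoint from $A_{t_1}\cup\dots\cup A_{t_k}$. Then $A_{t_1}\cup\dots\cup A_{t_k}\cup Y$ can be partitioned into members of $\cD_{t_0},\dots,\cD_{t_k}$. \label{it:absorb}
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:accept}\ref{it:take}, buyer $t_i$ can take any acceptable set if she releases a suitable subset of $A_{t_i}$. For $i\geq1$, the released set is acceptable for $t_{i-1}$. For (a), let $t_k$ release all of $A_{t_k}$, let $t_{k-1},\dots,t_0$ in turn take the set released last, and let $X$ be the set released by $t_0$. For (b), start with $Y$ and let $t_k,\dots,t_1$ act in the same way. The set left at the end is acceptable for $t_0$, so it belongs to $\cD_{t_0}$ by Lemma~\ref{lem:accept}\ref{it:down}.
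\end{proof}

\begin{cor}\label{cor:feasible}
If $u$ is loose, $t$ is reachable from $u$ in $G$, and $A_u\in\cD_t$, then $A_u$ is feasible for $t$.
\end{cor}
\begin{proof}
We may assume that $t\neq u$. Take a path $u=t_0,\dots,t_k=t$, apply Lemma~\ref{lem:shift}\ref{it:absorb} to $t_0,\dots,t_{k-1}$ with $Y=A_t$, and give $A_u$ to $t$. This results in a plan.
\end{proof}

Next we decide who receives a discount. A loose holder is \emph{essential} if she is not reachable in $G$ from any non-holder. A firm buyer $t$ is \emph{exposed} if $G$ has a path from $t$ to an essential buyer $z$ such that $z$ lies outside the strong component of $t$ and all the other vertices of the path are firm. Let $W$ be the set of essential and exposed buyers. Note that
\begin{equation}\label{eq:mu}
\mu(w)\geq1\quad\text{for every }w\in W.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
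Let $u$ be a loose holder, let $t$ be a buyer in the strong component of $u$ in $G$, and let $w\in W-u$. Then $A_u\cup A_w$ is not acceptable for $t$.
\end{lem}
\begin{proof}
Suppose that it is acceptable. We will construct a plan with fewer holders.

\begin{claim}\label{cl:paths}
There exist a loose holder $z\neq u$, a path $P$ from $w$ to $z$ that avoids $u$, and a path $Q$ from some $r\in\{u,z\}$ to $t$ such that no vertex of $Q$ other than $r$ lies in $P+u$.
\end{claim}
\begin{proof}
If $w$ is essential, let $z\coloneqq w$ and let $P$ be the one-vertex path. If $w$ is exposed, let $P$ and $z$ be as in the definition. In the latter case, too, we have $z\neq u$: the buyer $w$ is reachable from $u$ through $t$, while she is not reachable from $z$. As $z$ is the only loose vertex of $P$, the path $P$ avoids $u$. Let $Q$ be a path from $u$ to $t$. If $P$ and $Q$ are disjoint, then we are done with $r=u$.

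Otherwise, follow $P$ up to its first vertex on $Q$ and continue along $Q$. This is a path $R$ from $w$ to $t$ that avoids $u$, and all its vertices are holders. If they were all firm, then we would have $\mu(t)\leq\mu(w)$. On the other hand, Lemma~\ref{lem:L} would give $\mu(t)\geq\mu(u)+\mu(w)>\mu(w)$. Hence $R$ contains a loose holder. Take her as both $z$ and $r$, and let $P$ and $Q$ be the parts of $R$ that end and start at her, respectively.
\end{proof}

By Lemma~\ref{lem:shift}\ref{it:release}, the items of the buyers on $P$, apart from a set $X\subseteq A_w$, can be redistributed among the buyers of $P-z$. The set $Y\coloneqq A_u\cup X$ is acceptable for $t$. By Lemma~\ref{lem:shift}\ref{it:absorb}, the set $Y$ and the items of the buyers of $Q-r$ can be redistributed among the buyers on $Q$. The member of $\{u,z\}$ other than $r$ takes part in neither redistribution, and since she is loose, she may receive the empty set. All the buyers involved were holders, so the new plan has fewer holders, a contradiction.
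\end{proof}

\subsection{Fees and discounts}

\begin{thm}\label{thm:bundle}
Every gross substitutes market admits an optimal dynamic bundle pricing scheme. The bundles and their prices can be computed in polynomial time.
\end{thm}
\begin{proof}
We keep the notation of the previous subsection. Let $g$ be a ranking of $G$. Let $H$ be the digraph on the firm buyers that has an arc from $t$ to $u\neq t$ if $A_u\in\cD_t$. Since $\mu$ does not increase along the arcs of $H$, there is a ranking $h$ of $H$ such that
\begin{equation}\label{eq:h}
\mu(t)>\mu(u)\ \Longrightarrow\ h(t)>h(u).
\end{equation}
For essential buyers, set $h(t)\coloneqq n+1$. For $t\in W$, let $\tau(t)\coloneqq(n+1)g(t)+h(t)$; thus $\tau$ compares buyers by $g$ first and by $h$ second. Let $K\coloneqq1+\sum_{t\in W}(n+1)^{\tau(t)}$. The seller offers the sets $A_t$ of the firm and the essential buyers as bundles, with fees
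\begin{equation}\label{eq:fee}
c(A_t)\coloneqq
\begin{cases}
-(n+1)^{\tau(t)}&\text{if $t\in W$,}\\
(3n-h(t))\cdot K&\text{if $t$ is firm and $t\notin W$.}
\end{cases}
\end{equation}
We call these bundles \emph{discounted} and \emph{charged}, respectively. All other items are put into one further bundle, which is withheld. Every buyer $t$ can assemble a member of $\cD_t$, namely $A_t$ or $\emptyset$. Note that the discounts add up to less than $K$, while each charged bundle has fee at least $2nK$.

Suppose that buyer $t$ arrives and buys the set $U\in\cD_t$. We have to show that $U$ is feasible for her. The following claim gives two sufficient conditions.

\begin{claim}\label{cl:suff}
The set $U$ is feasible for $t$ if it consists of a bundle $A_u$ and possibly some other, discounted bundles, where either
\begin{enumerate}
\item $u$ is essential and lies in the strong component of $t$ in $G$, or \label{it:loose}
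\item $t$ and $u$ are firm and $h(u)\geq h(t)$. \label{it:firm}
\end{enumerate}
\end{claim}
\begin{proof}
In case (a), Lemma~\ref{lem:key} gives $U=A_u$, and Corollary~\ref{cor:feasible} applies. In case (b), we have $\mu(u)\geq\mu(t)\geq|U\cap L|$ by \eqref{eq:h} and Lemma~\ref{lem:L}. Together with \eqref{eq:mu}, this again gives $U=A_u$. If $u\neq t$, then $H$ has an arc from $t$ to $u$. Hence $h(u)=h(t)$, so this arc lies on a cycle of $H$. Giving each buyer on the cycle the set of her successor results in a plan in which $t$ receives $U$.
\end{proof}

We distinguish three cases.
\medskip

\noindent\textbf{Case 1.} $t\in W$.

The total fee of $U$ is at most $c(A_t)<0$, so $U$ consists of discounted bundles. The bundles $A_u$ with $\tau(u)<\tau(t)$ have total discount at most $n(n+1)^{\tau(t)-1}<(n+1)^{\tau(t)}$. Hence $U$ contains a bundle $A_u$ with $\tau(u)\geq\tau(t)$. As $A_u$ is acceptable for $t$, we have $g(u)\leq g(t)$. It follows that $g(u)=g(t)$ and $h(u)\geq h(t)$. If $u$ is essential, then Claim~\ref{cl:suff}\ref{it:loose} applies. Otherwise $h(t)\leq h(u)\leq n$, so both buyers are firm, and Claim~\ref{cl:suff}\ref{it:firm} applies.
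\medskip

\noindent\textbf{Case 2.} $t$ is firm and $t\notin W$.

The total fee of $U$ is at most $c(A_t)<3nK$, so $U$ contains at most one charged bundle. If it contains a charged bundle $A_u$, then $c(A_u)-K<c(A_t)$. Thus $h(u)\geq h(t)$, and Claim~\ref{cl:suff}\ref{it:firm} applies.

Otherwise $U$ consists of discounted bundles, and it is non-empty because $t$ is firm. Let $A_u$ be one of these bundles, so that $G$ has an arc from $t$ to $u$. Suppose that $u$ is exposed, as witnessed by the essential buyer $z$. Then $t$ also reaches $z$ through firm buyers, and $g(z)<g(u)\leq g(t)$, so $t$ is exposed as well. This contradiction shows that $u$ is essential. As $t$ is not exposed, $u$ lies in the strong component of $t$, and Claim~\ref{cl:suff}\ref{it:loose} applies.
\medskip

\noindent\textbf{Case 3.} $t$ is loose and $t\notin W$.

In this case $t$ is reachable from a non-holder $u$, where possibly $u=t$. Every member of $W$ reaches an essential buyer, so no member of $W$ is reachable from $t$. Hence no discounted bundle is acceptable for $t$, and she buys $U=\emptyset=A_u$. Since $u$ is loose, this set is feasible for $t$ by Corollary~\ref{cor:feasible}.
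\medskip

\begin{algorithm}[ht]
\caption{Bundle prices for one round in a gross substitutes market.}\label{alg:bundle}
\begin{algorithmic}[1]
\State Compute the prices $p$ and a plan $(A_t)$ by Lemma~\ref{lem:prices}.
\If{the firm buyers can take over an item of a loose buyer} \label{st:start}
  \State Update the plan as in the proof of Lemma~\ref{lem:L} and go to line~\ref{st:start}.
\EndIf
\State Compute $L$, $G$ and $W$.
\If{some buyers $u,t,w$ violate the statement of Lemma~\ref{lem:key}}
  \State Update the plan as in the proof of Lemma~\ref{lem:key} and go to line~\ref{st:start}.
\EndIf
\State Offer the sets of the firm and the essential buyers with the fees \eqref{eq:fee}, and withhold the rest.
\end{algorithmic}
\end{algorithm}

It remains to discuss the running time. We do not need to find a minimal plan. Minimality was only used in Lemmas~\ref{lem:L} and~\ref{lem:key}, and both proofs construct a better plan whenever they would reach a contradiction. This leads to Algorithm~\ref{alg:bundle}. Each update lexicographically decreases the pair formed by the number of holders and the number of items of loose buyers, so there are at most $(n+1)(m+1)$ updates. A set $Y$ is acceptable for $t$ exactly if $\max\{|X\cap Y|\mid X\in\cD_t\}=|Y|$. This test and the computation of the set $A'$ in Lemma~\ref{lem:accept} are linear optimization problems over M$^\natural$-convex families, which the greedy algorithm solves. The remaining steps take polynomial time by the remarks at the end of Section~\ref{sec:prelim}. Finally, the fees have $O(n^2\log(n+1))$ bits.
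\end{proof}

\begin{rem}\label{rem:walras}
Theorem~\ref{thm:bundle} does not extend to all markets that have Walrasian prices. Take three items $a,b,c$. Buyer $1$ bids $1$ for $\{a\}$, buyer $2$ bids $1$ for $\{b\}$ and $2$ for $\{a,c\}$, and buyer $3$ bids $1$ for $\{c\}$ and $2$ for $\{a,b\}$. A buyer's value for a set is her highest bid on one of its subsets, or $0$ if there is none. Unit prices are Walrasian, and the only optimal allocation gives $a$, $b$ and $c$ to buyers $1$, $2$ and $3$, respectively. An optimal scheme must therefore offer the items separately, at prices satisfying $p(a)<1$, $1-p(b)>2-p(a)-p(c)$ and $1-p(c)>2-p(a)-p(b)$. The last two inequalities add up to $p(a)>1$.
\end{rem}

\section{Conclusions and open problems}

We showed that in a gross substitutes market, a seller who may bundle the items can always reach the optimal welfare with anonymous dynamic prices. A seller who may only price single items can match the optimum with logarithmically many spare copies of each good, and she needs none in graphical markets with strongly orderable valuations.

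The main remaining question is whether optimal dynamic item prices exist in every gross substitutes market; this includes the conjecture of D\"utting and V\'egh. Our results suggest three intermediate problems. Does a constant number of spare copies suffice in Theorem~\ref{thm:spare}? Does Theorem~\ref{thm:graphical} hold when an item may interest more than two buyers? Does Theorem~\ref{thm:bundle} hold with bundles of bounded size?

\end{document}
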